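\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EA}{\mathrm{EA}}
\newcommand{\LA}{\mathcal{L}_{A}}
\newcommand{\CTm}{\mathrm{CT}^{-}}
\newcommand{\TBm}{\mathrm{TB}^{-}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\DEF}{\mathrm{DEF}}
\newcommand{\cDEF}{\mathrm{cDEF}}
\newcommand{\Sent}{\mathrm{Sent}}
\newcommand{\dpt}{\mathrm{dp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ext}{\mathcal{S}}
\newcommand{\qcr}[1]{\ulcorner #1\urcorner}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\LHD}{\trianglelefteq}
\newcommand{\nLHD}{\ntrianglelefteq}

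\title{Varieties of truth definitions from Rosser's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gruza and {\L}e{\l}yk proved that the definitions of arithmetical truth which are
conservative over $\mathrm{I}\Delta_0+\exp$, ordered by definability, form a distributive
lattice into which every countable distributive lattice embeds. We give a short proof which
uses only textbook theorems. If $\beta$ does not define $\alpha$, then the sentences
$\alpha\lor(\beta\land\lnot\varphi)$, with $\varphi$ arithmetical, form a Boolean algebra
under definability. An atom of this algebra would yield a complete, consistent, recursively
enumerable arithmetic, so there are no atoms. The argument works in every nontrivial
interval of the order, and thus also answers a question of Gruza and {\L}e{\l}yk.
\end{abstract}

\section{Introduction}

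The aim of this paper is to give a simple reason why truth for arithmetic can be defined in
many inequivalent ways. Following Gruza and {\L}e{\l}yk \cite{GL}, by a definition of truth
we mean a consistent sentence which implies $\EA=\mathrm{I}\Delta_0+\exp$ and, for some
formula $\Theta$ of its language, proves $\Theta(\qcr{\varphi})\leftrightarrow\varphi$ for
all arithmetical sentences $\varphi$. Those definitions of truth which are conservative over
$\EA$ make up the set $\cDEF$. We write $\beta\LHD\alpha$ if the non-arithmetical symbols of
$\beta$ can be defined in $\alpha$ so that $\beta$ becomes provable.

\medskip
The main theorem of \cite{GL} says that $\langle\cDEF,\LHD\rangle$ is a countable universal
distributive lattice. It is proved there by fixing an atomless Boolean algebra in advance and
building a copy of it inside $\cDEF$. This takes an arithmetized presentation of the algebra,
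a definable ultrafilter on it and a flexible formula. It also takes an incomparability lemma,
which rests on the model theory of compositional truth with $\Delta_0$-induction, formalized
cut elimination and the second incompleteness theorem. Finally, the copy lies in $\cDEF$
because the compositional theory $\CTm$ is conservative.

Our proof needs none of this. We map the Lindenbaum algebra of $\EA$ homomorphically into
$\cDEF$ and make no attempt to keep the map injective. The image is automatically a Boolean
algebra. Since $\LHD$ is recursively enumerable, Rosser's theorem shows that the image is
atomless as soon as it has two elements. So a single failure of definability is enough, and
one is easily obtained from Tarski's theorem. The resulting embedding is not the particular
function constructed in \cite{GL}, but it can be given the same additional properties: it is
computable, and its values are weakly compositional consequences of $\CTm$.

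\medskip
Several ingredients come from earlier work. The description of suprema and infima is that of
\cite{GL}, where it is modelled on Mycielski's lattice \cite{Myc}; we only shorten the
verification. The sentence $\Cut$, its conservativity proof, and the device of letting an
arithmetical sentence switch between two definitions of truth are also found in \cite{GL}.
Lemma~\ref{lem:nomin} is due in substance to Pakhomov and Visser \cite{PV}, \cite[Section 6]{Vis};
we replace their fixed point by an appeal to non-enumerability. Filling intervals with the
help of incompleteness is a familiar theme in the study of interpretability degrees
\cite{Sve}, \cite[Section 8]{KV}. The closest general results known to us are those of
Andrews and Sorbi \cite{AS}, who embed r.e.\ pre-orders into intervals of effectively
inseparable lattices and also use the projection $x\mapsto a\sqcap(b\sqcup x)$. Our
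contribution is Lemma~\ref{lem:main} and the observation that it makes the machinery listed
above unnecessary. No result of the papers just mentioned is assumed.

\medskip
Section~2 fixes the notation and lists the classical facts that we use. Section~3 contains
the proof. In Section~4 we recover the refinements given in \cite{GL} and show that the
order is dense, which answers Question~3 of that paper. Section~5 records what remains open.

\section{Preliminaries}

\subsection{Arithmetical Preliminaries}

The language $\LA$ has the signature $\langle0,1,+,\times,<\rangle$, and its formulae are
called \emph{arithmetical}. We identify $\EA$ with a single sentence axiomatizing it. Syntax
is arithmetized in $\EA$ as usual (see \cite{HP}), with $\lnot,\land,\exists$ as primitives.
We write $\num{n}$ for the numeral of $n$, $\Sent(s)$ for ``$s$ is an arithmetical
sentence'', $\dpt(s)$ for the logical depth of $s$ (atomic formulae have depth $0$), and
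$\val(t)$ for the value of a closed term $t$. Square brackets indicate operations on codes,
and $\dot z$ is the code of the numeral of $z$.

\begin{fact}\label{fact:classical}\leavevmode
\begin{enumerate}
\item[(a)] $\EA$ proves all true $\Delta_0$-sentences. The set of $\Delta_0$-formulae
$\delta(x)$ with $\mathbb{N}\models\forall x\,\delta(x)$ is not r.e.
\item[(b)] \textup{(Tarski)} There is no arithmetical $\Theta(x)$ such that
$\EA\vdash\Theta(\qcr{\varphi})\leftrightarrow\varphi$ for all arithmetical sentences $\varphi$.
\item[(c)] \textup{(G\"odel--Rosser)} No consistent r.e.\ $\LA$-theory containing $\EA$ is complete.
\item[(d)] \textup{(Craig)} If $\alpha\vdash\gamma$ and all non-logical symbols common to
$\alpha$ and $\gamma$ belong to $\LA$, then $\alpha\vdash\iota$ and $\iota\vdash\gamma$ for
some arithmetical sentence $\iota$.
\end{enumerate}
\end{fact}

\subsection{Definability}

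Our languages extend $\LA$ by finitely many relation symbols, called \emph{extra symbols}. A
\emph{translation} $\sigma$ assigns to each $n$-ary extra symbol $R$ of a language a formula
$\sigma(R)(x_1,\dots,x_n)$. The result of substituting these formulae for the extra symbols
of $\gamma$ is denoted by $\sigma[\gamma]$. Equality, quantifiers and the symbols of $\LA$
are left unchanged.

\begin{definition}
A sentence $\alpha$ \emph{defines} a theory $U$, in symbols $U\LHD\alpha$, if there is a
translation $\sigma$ such that $\alpha\vdash\sigma[\gamma]$ for all axioms $\gamma$ of $U$.
We denote by $\Ext$ the set of all sentences which imply $\EA$, inconsistent ones included.
\end{definition}

One may always take $\sigma$ to have values in the language of $\alpha$, since any other
symbol can be replaced by a trivial formula throughout a proof. Translations compose and
preserve provability, so $\LHD$ is transitive. Clearly $\alpha\vdash\beta$ implies
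$\beta\LHD\alpha$. If $\beta\LHD\alpha$, then every arithmetical consequence of $\beta$ is a
consequence of $\alpha$. Finally, \emph{the relation $\LHD$ between sentences is r.e.},
because $\beta\LHD\alpha$ is witnessed by one translation and one proof. When we speak of
$\LHD$ as a partial order, mutually definable sentences are identified.

\subsection{Axiomatic Theories of Truth}

Let $T$ be a unary extra symbol. The theory $\TBm$ consists of $\EA$ and the sentences
$T(\qcr{\varphi})\leftrightarrow\varphi$ for all arithmetical sentences $\varphi$.

\begin{definition}
$\DEF$ is the set of consistent $\alpha\in\Ext$ such that $\TBm\LHD\alpha$. The set $\cDEF$
consists of those $\alpha\in\DEF$ which are \emph{conservative}, that is, whose arithmetical
consequences are all provable in $\EA$.
\end{definition}

Within $\Ext$, the property of defining $\TBm$ passes upwards along $\LHD$, while consistency
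and conservativity pass downwards.

\begin{definition}
Let $\Gamma(T,s)$ be the formula saying that one of the following holds:
\begin{itemize}
\item $s=[t=u]$ and $\val(t)=\val(u)$, or $s=[t<u]$ and $\val(t)<\val(u)$, for closed terms $t,u$;
\item $s=[\lnot r]$ and $\lnot T(r)$;
\item $s=[r\land r']$ and $T(r)\land T(r')$;
\item $s=[\exists v\,r]$ and $\exists z\,T[r(\dot z/v)]$.
\end{itemize}
For an arithmetical formula $\theta(x)$ we put
\begin{align*}
\CTm(x)&:=\EA\land\forall s\bigl(\Sent(s)\land\dpt(s)\leqslant x\rightarrow(T(s)\leftrightarrow\Gamma(T,s))\bigr),\\
\CTm&:=\forall x\,\CTm(x),\\
\CTm_\theta&:=\EA\land\forall x\bigl(\theta(x)\rightarrow\CTm(x)\bigr),\\
\Cut&:=\EA\land\forall x\bigl((\forall y<x\ \CTm(y))\rightarrow\CTm(x)\bigr).
\end{align*}
\end{definition}

Thus $\CTm(x)$ states Tarski's clauses for sentences of depth at most $x$. The next lemma is
standard.

\begin{lemma}\label{lem:truth}\leavevmode
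\begin{enumerate}
\item[(a)] A sentence which proves $\CTm(\num{n})$ for every $n\in\omega$ proves $\TBm$.
\item[(b)] $\CTm(\num{n})\LHD\EA$ for every $n\in\omega$.
\item[(c)] Every model of $\EA$ expands to a model of $\Cut$, and $\Cut\in\cDEF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By induction on an arithmetical formula $\varphi(x_1,\dots,x_k)$ of depth at most $n$,
the sentence $\CTm(\num{n})$ proves
$T[\varphi(\dot x_1,\dots,\dot x_k)]\leftrightarrow\varphi(x_1,\dots,x_k)$. Each step is the
corresponding clause of $\Gamma$.

(b) Given $\mathcal{M}\models\EA$, put $X_0=\emptyset$ and, for $k\in\omega$,
\[X_{k+1}=X_k\cup\{s\in M:\ (\mathcal{M},X_k)\models\Sent(s)\land\dpt(s)=\num{k}\land\Gamma(T,s)\}.\]
Each $X_k$ is defined by an arithmetical formula which does not depend on $\mathcal{M}$. Let
$Y$ be either $X_{n+1}$ or $X:=\bigcup_{k\in\omega}X_k$. For a sentence $s$ of depth
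$k\leqslant n$, the formula $\Gamma(T,s)$ consults $T$ only on sentences of depth less than
$k$, and on these $Y$ agrees with $X_k$. Hence
\[s\in Y\iff s\in X_{k+1}\iff\Gamma(X_k,s)\iff\Gamma(Y,s),\]
so $(\mathcal{M},Y)\models\CTm(\num{n})$. The case $Y=X_{n+1}$ gives (b).

(c) By the above, $(\mathcal{M},X)\models\CTm(\num{n})$ for all $n\in\omega$. If $c$ is
nonstandard, let $s$ be the sentence $0=0$ preceded by $c-1$ negations. Neither $s$ nor
$[\lnot s]$ is in $X$, so $\CTm(c)$ fails. Thus $\CTm(x)$ defines the set of standard
numbers. An element with only standard predecessors is standard, so
$(\mathcal{M},X)\models\Cut$. Hence $\Cut$ is conservative. By induction on $n$ it proves
each $\CTm(\num{n})$, so it proves $\TBm$ by (a).
\end{proof}

\subsection{Algebraic Preliminaries}

We write $\sqcap$ and $\sqcup$ for infimum and supremum, and require $0\neq1$ in Boolean
algebras. A countable distributive lattice is \emph{universal} if every countable
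distributive lattice embeds into it. We need one well-known fact.

\begin{fact}\label{fact:ba}
Every countable distributive lattice embeds into every atomless Boolean algebra.
\end{fact}

\begin{proof}
A distributive lattice is isomorphic to a lattice of sets (see \cite{Gra}), so a countable
one embeds into a countable Boolean algebra $A$. Write $A$ as the union of a chain of finite
subalgebras which starts with $\{0,1\}$ and splits at most one atom in two at each step. An
embedding into an atomless algebra extends along every step, because the image of that atom
can be split as well.
\end{proof}

\section{Structure of the Definability Order}

\subsection{A Failure of Definability}

For a $\Delta_0$-formula $\delta$, let $\beta_\delta$ be the sentence $\CTm_\theta$ with
$\theta(x):=\forall y<x\ \delta(y)$.

\begin{lemma}[Essentially Pakhomov--Visser]\label{lem:nomin}
For every $\alpha\in\DEF$ there is a $\Delta_0$-formula $\delta$ such that
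$\mathbb{N}\models\forall x\,\delta(x)$, $\beta_\delta\vdash\TBm$ and $\alpha\nLHD\beta_\delta$.
\end{lemma}

\begin{proof}
Suppose that $\delta(\num{n})$ is false for some $n$. Then
$\EA\vdash\theta(x)\rightarrow x\leqslant\num{n}$, so $\CTm(\num{n})\vdash\beta_\delta$, and
$\beta_\delta\LHD\EA$ by Lemma~\ref{lem:truth}(b). In this case $\alpha\LHD\beta_\delta$
would give $\TBm\LHD\EA$, contrary to Tarski's theorem. Therefore
\[\{\delta:\ \alpha\LHD\beta_\delta\}\subseteq\{\delta:\ \mathbb{N}\models\forall x\,\delta(x)\}.\]
The first set is r.e.\ and the second is not, so we can choose $\delta$ in the difference.
Then $\EA\vdash\theta(\num{n})$ for all $n$, and $\beta_\delta\vdash\TBm$ by
Lemma~\ref{lem:truth}(a).
\end{proof}

\subsection{Countable Universal Distributive Lattice}

\subsubsection{Suprema and Infima}

\begin{theorem}\label{thm:lattice}
$\langle\Ext,\LHD\rangle$ is a distributive lattice, and $\cDEF$ is a sublattice of it. The
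infimum of $\alpha$ and $\beta$ is $\alpha\lor\beta$. If $\alpha$ and $\beta$ share no extra
symbols, then their supremum is $\alpha\land\beta$.
\end{theorem}

\begin{proof}
Suppose that $\sigma$ witnesses $U\LHD\alpha$ and $\tau$ witnesses $U\LHD\beta$. The translation
\[R\longmapsto(\alpha\land\sigma(R))\lor(\lnot\alpha\land\tau(R))\]
agrees with $\sigma$ in models of $\alpha$, and with $\tau$ in all other models of
$\alpha\lor\beta$. So for every theory $U$,
\begin{equation}\label{eq:cases}
\text{if }U\LHD\alpha\text{ and }U\LHD\beta\text{, then }U\LHD\alpha\lor\beta.
\end{equation}
As $\alpha\lor\beta$ follows from each of $\alpha$ and $\beta$, it is their infimum.

If $\alpha$ and $\beta$ share no extra symbols, then the union of translations witnessing
$\alpha\LHD\gamma$ and $\beta\LHD\gamma$ witnesses $\alpha\land\beta\LHD\gamma$. As
$\alpha\land\beta$ proves both sentences, it is their supremum.

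Replacing the extra symbols of a sentence by fresh ones gives a mutually definable sentence.
So any three elements of $\Ext$ have representatives $\alpha,\beta,\gamma$ with pairwise
disjoint sets of extra symbols. In particular suprema always exist, and the logical
equivalence of $\alpha\land(\beta\lor\gamma)$ with $(\alpha\land\beta)\lor(\alpha\land\gamma)$
says that $\alpha\sqcup(\beta\sqcap\gamma)=(\alpha\sqcup\beta)\sqcap(\alpha\sqcup\gamma)$. In
any lattice this law implies its dual.

Finally, let $\alpha,\beta\in\cDEF$ share no extra symbols. Both $\alpha\land\beta$ and, by
\eqref{eq:cases}, $\alpha\lor\beta$ define $\TBm$. The latter is conservative because it
follows from $\alpha$. If $\alpha\land\beta$ proves an arithmetical $\varphi$, then Craig's
theorem gives an arithmetical $\iota$ with $\alpha\vdash\iota$ and
$\beta\vdash\iota\rightarrow\varphi$. By the conservativity of $\alpha$ and $\beta$, both
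$\iota$ and $\iota\rightarrow\varphi$ are provable in $\EA$, and hence so is $\varphi$.
\end{proof}

\subsubsection{Main Result}

\begin{lemma}[Interval lemma]\label{lem:main}
Let $\alpha,\beta\in\Ext$ and $\alpha\nLHD\beta$. For an arithmetical sentence $\varphi$ put
\[F(\varphi):=\alpha\lor(\beta\land\lnot\varphi).\]
Then the sentences $F(\varphi)$ form a sublattice of $\langle\Ext,\LHD\rangle$ which is an
atomless Boolean algebra, with least element $\alpha\lor\beta$ and greatest element $\alpha$.
\end{lemma}

\begin{proof}
Put $N(\varphi):=\EA\land\lnot\varphi$. These sentences have no extra symbols, so
Theorem~\ref{thm:lattice} and De Morgan's laws give
\[N(\varphi\land\psi)=N(\varphi)\sqcap N(\psi),\qquad
N(\varphi\lor\psi)=N(\varphi)\sqcup N(\psi),\qquad
F(\varphi)=\alpha\sqcap(\beta\sqcup N(\varphi)).\]
Thus $N$ is a lattice homomorphism from the Lindenbaum algebra of $\EA$ into $\Ext$. By
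distributivity, $x\mapsto\alpha\sqcap(\beta\sqcup x)$ preserves $\sqcap$ and $\sqcup$, so $F$
is a lattice homomorphism too. Its image $B$ has least element $F(0=1)=\alpha\lor\beta$ and
greatest element $F(0=0)=\alpha$. These are distinct, since $\alpha\nLHD\beta$. Hence $B$ is
a Boolean algebra, in which $F(\lnot\varphi)$ is the complement of $F(\varphi)$.

Suppose that $\gamma$ is an atom of $B$, and let
\[U:=\{\varphi:\ \gamma\LHD F(\varphi)\}.\]
The elements of $B$ above an atom form an ultrafilter, and $U$ is the preimage of this
ultrafilter under $F$. So $U$ is a complete consistent $\LA$-theory containing $\EA$. But $U$
is r.e., because $\LHD$ is. This contradicts the G\"odel--Rosser theorem.
\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
$\langle\cDEF,\LHD\rangle$ is a countable universal distributive lattice. Moreover, for every
$\alpha\in\cDEF$, each countable distributive lattice has an embedding into $\cDEF$ whose
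values are consequences of $\alpha$.
\end{theorem}

\begin{proof}
There are only countably many sentences, so $\cDEF$ is a countable distributive lattice by
Theorem~\ref{thm:lattice}. It is nonempty by Lemma~\ref{lem:truth}(c). Fix $\alpha\in\cDEF$,
take $\beta:=\beta_\delta$ from Lemma~\ref{lem:nomin}, and let $F$ be as in
Lemma~\ref{lem:main}. Each $F(\varphi)$ is a consequence of $\alpha$, and so is conservative.
It defines $\TBm$ by \eqref{eq:cases}, since both of its disjuncts do. Hence the atomless
Boolean algebra of Lemma~\ref{lem:main} is a sublattice of $\cDEF$, and Fact~\ref{fact:ba}
applies.
\end{proof}

\section{Other Structural Properties}

The two embeddings built in \cite{GL} take values in special families. The first family,
$\Delta$, consists of the sentences $\CTm_\theta$ such that $\EA$ proves $\theta(\num{n})$ for
each $n$ and proves that $\theta$ is downward closed. The second is
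$\Delta\lor\Cut:=\{\gamma\lor\Cut:\gamma\in\Delta\}$. Its members follow from $\Cut$, so
every model of $\EA$ expands to a model of each of them.

To know that $\Delta\subseteq\cDEF$ we need, as in \cite{GL}, the theorem that $\CTm$ is
conservative over $\EA$ (see \cite[Theorem 1]{Lei} and \cite[Section 3.3.1]{ELW}). This is
the only place where we use it.

\begin{corollary}
The countable atomless Boolean algebra has a lattice embedding into $\cDEF$ with values in
$\Delta$, and another with values in $\Delta\lor\Cut$.
\end{corollary}

\begin{proof}
Let $\delta$ be a $\Delta_0$-formula true of all natural numbers, and let
$\theta(x):=\forall y<x\ \delta(y)$. For every arithmetical sentence $\varphi$ we have
$\CTm_{\theta(x)\lor\varphi}\in\Delta$, and
\[\vdash\ \CTm_{\theta(x)\lor\varphi}\leftrightarrow\bigl(\CTm\lor(\beta_\delta\land\lnot\varphi)\bigr).\]
Indeed, both sides amount to $\CTm$ if $\varphi$ holds, and to $\beta_\delta$ if it fails.
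So the proof of Theorem~\ref{thm:main} with $\alpha=\CTm$ gives the first embedding. Since
$\CTm\vdash\Cut$, the sentence $\CTm_{\theta(x)\lor\varphi}\lor\Cut$ is equivalent to
$\Cut\lor(\beta_\delta\land\lnot\varphi)$. So the same proof with $\alpha=\Cut$ gives the
second.
\end{proof}

\begin{remark}
These embeddings can be made computable. If $F(\varphi)$ is not the least element of $B$,
then $\{\chi:F(\varphi)\LHD F(\chi)\}$ is a consistent r.e.\ extension of $\EA$, with an index
computable from $\varphi$. From this index one computes a Rosser sentence $\rho$, and
$F(\varphi\land\rho)$, $F(\varphi\land\lnot\rho)$ split $F(\varphi)$ into two nonzero parts.
Iterating from $0=0$ yields a computable binary tree of sentences $\varphi_s$. Send the union
of the basic clopen sets $[s_1],\dots,[s_k]$ of the Cantor space to
$F(\varphi_{s_1}\lor\dots\lor\varphi_{s_k})$. This embeds the algebra of clopen sets.
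\end{remark}

Question~3 of \cite{GL} asks whether every finite interval of $\langle\DEF,\LHD\rangle$ is
trivial. The answer is yes.

\begin{corollary}\label{cor:dense}
Let $\alpha,\beta\in\DEF$, $\beta\LHD\alpha$ and $\alpha\nLHD\beta$. Then every countable
distributive lattice embeds into the interval $[\beta,\alpha]$. In particular, $\DEF$ and
$\cDEF$ are densely ordered by $\LHD$.
\end{corollary}

\begin{proof}
Here $\alpha\sqcap\beta=\beta$, so the algebra of Lemma~\ref{lem:main} lies between $\beta$
and $\alpha$. Every element of $\Ext$ in this interval belongs to $\DEF$, and to $\cDEF$ if
$\alpha$ does. Apply Fact~\ref{fact:ba}.
\end{proof}

\section{Open Questions}

Question~4 of \cite{GL} asks whether some interval of $\cDEF$ is an atomless Boolean algebra,
and whether it matters that the algebra is atomless. By Corollary~\ref{cor:dense} it does
not matter: a nontrivial interval which is a Boolean algebra has no atoms. We do not settle
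the first part. A positive answer to the following would do so.

\paragraph{Question} Are there $\alpha,\beta\in\cDEF$, with $\beta$ strictly below $\alpha$,
such that every element of $[\beta,\alpha]$ is mutually definable with
$\alpha\lor(\beta\land\lnot\varphi)$ for some arithmetical sentence $\varphi$?

\end{document}
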